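# A short proof that bounded-stretch temporal graph realization is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mertzios, Molter, Morawietz and Spirakis proved that Stretched Temporal Graph Realization is NP-hard for every fixed period Δ ≥ 3 and for every fixed stretch α ≥ 1. Their proof uses several families of hand-labelled gadgets and a long case analysis. We give a short proof of the same theorem, including its restrictions on the diameter. Our gadget is a chain of cliques, and a union bound shows that it has a suitable labelling. The reduction is deterministic. The method also gives hardness for every fixed pair with Δ ≥ 2 and 1 ≤ α < (Δ+1)/2.

## 1. Introduction

### The problem

Let G be a connected graph, and let λ: E(G) → ℤ_Δ be a labelling. An edge e is *active* at each integer time t ≡ λ(e) (mod Δ). A *journey* is a walk whose edges are traversed at strictly increasing times t₁ < … < t_ℓ at which they are active. Its *duration* is t_ℓ − t₁ + 1, which is at least its length ℓ.

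For x ≠ y, let τ(x,y) be the least duration of a journey from x to y. Deleting a closed subwalk does not increase the duration, and all times can be shifted by a multiple of Δ. So τ is unchanged if we allow only paths and positive times.

The *stretch* of λ is the maximum of τ(x,y)/dist_G(x,y) over all x ≠ y. The problem STGR(Δ,α) asks whether a given graph has a labelling of stretch at most α.

We reprove the main hardness theorem of Mertzios, Molter, Morawietz and Spirakis [1, Section 5].

**Theorem 1.** *STGR(Δ,α) is NP-hard in each of the following cases:*

- *(a) Δ ≥ 4 and Δ/2 ≤ α < (Δ+1)/2, on graphs of diameter at most Δ+2;*
- *(b) Δ = 3 and 3/2 ≤ α < 2, on graphs of diameter 3 and radius 2;*
- *(c) Δ = 3 and 1 ≤ α < 3/2, on graphs of diameter 2.*

*In particular, STGR is NP-hard for every constant Δ ≥ 3, and for every constant α ≥ 1.*

The diameter bound in (a) is stated in [1] as O(Δ). The algorithms and the inapproximability and local-search results of [1] are separate and are not treated here.

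### Previous work

If an arbitrary upper bound on τ may be prescribed for each pair of vertices, a simple reduction from colouring shows hardness on stars. This was found in [2] and independently in [3]. The labels on the edges of the star are the colours, and pairs that need not get different colours receive a generous bound.

In STGR the bounds cannot be chosen pair by pair. The proof in [1] therefore joins each such pair by a detour of length Δ. The difficulty is that all the new vertices must also meet the stretch bound. To achieve this, [1] builds "sunglasses" gadgets, separately for Δ = 3, for larger odd Δ and for even Δ. It adds further vertices when Δ is odd or Δ = 4. It then verifies an explicit labelling by cases, according to vertex types and distances.

Meusel, Morawietz, Müller-Hannemann and Reinhardt [4] have since announced hardness for Δ = 2 and results on stretch above (Δ+1)/2. (My account of [4] is based on its abstract.) I know of no earlier proof of Theorem 1 other than the one in [1].

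### What is new

We keep the star and the idea of detours. For Δ = 3 we also keep two devices from [1]: an auxiliary clique, and a second hub with reversed labels.

The new step is to make each detour a chain of large cliques and to label it at random. Every edge outside the star can then be bypassed in two time steps, *starting at any time we like*. For Δ ≥ 4 the stretch bound allows at least two steps per edge. One inequality (Lemma 5) therefore handles all pairs of vertices and replaces the case analysis. The price is a graph with O(Δn³) vertices instead of O(Δn²).

The only outside result needed for Theorem 1 is that q-colouring is NP-hard for every fixed q ≥ 3. For q = 3 see [5]; for larger q, add q−3 universal vertices.

Section 6 is not needed for Theorem 1. It uses the same method to prove the following extension, whose cases with Δ ≥ 4 and α < Δ/2 are, to my knowledge, new.

**Theorem 2.** *STGR(Δ,α) is NP-hard for every fixed Δ ≥ 2 and every fixed α with 1 ≤ α < (Δ+1)/2.*

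Throughout, Δ and α are fixed and **k = ⌊2α⌋**. Thus 2 ≤ k ≤ Δ and k/2 ≤ α. In cases (a) and (b) we have k = Δ, and in case (c) we have k = 2.

## 2. Random labels

A *hop* is a two-edge journey at consecutive times t, t+1. We say that it *starts at time t*.

Let n be an integer, and suppose that some edges of a graph are prelabelled. Call two distinct vertices a *rich pair* if they are joined by at least n two-edge paths that use no prelabelled edge.

**Lemma 3.** *Let n be sufficiently large in terms of Δ, and let G have at most n⁴ vertices. Every prelabelling extends to a labelling in which, for every ordered rich pair (x,y) and every time t, some hop from x to y starts at time t.*

*Proof.* Label the remaining edges independently and uniformly at random. Fix x, y and the residue of t modulo Δ. Each of the n paths gets the labels t, t+1 with probability Δ⁻². The paths are edge-disjoint, so these events are independent. The probability that some triple (x,y,t) has no hop is therefore at most

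$$n^8\,\Delta\,(1-\Delta^{-2})^n,$$

which is less than 1 for large n. ∎

This is the standard argument that a dense random graph has diameter two. We call such an extension *good*. We need only its existence; the reduction never computes it.

## 3. The construction

Let H be an instance of Δ-colouring with n vertices. Adding isolated vertices does not affect colourability. We may therefore assume that n is large and that H has at least three isolated vertices.

Define the graph G_k as follows.

- Its *terminals* are the vertices of H. They are pairwise nonadjacent in G_k.
- A *hub* c is joined to every terminal. These edges are the *spokes*.
- Each pair of distinct terminals u, v with uv ∉ E(H) is joined by its own *cable*. This is a sequence of sets B₀ = {u}, B₁, …, B_{k−1}, B_k = {v}. Each inner set, called a *bag*, consists of n+2 new vertices. Each union B_{i−1} ∪ B_i is made a clique.

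This graph and its variants below have O(Δn³) vertices and can be built in polynomial time. For large n they have at most n⁴ vertices, so Lemma 3 applies. In the proof of Theorem 1, the prelabelled edges are exactly the spokes.

Two facts follow directly from the definitions.

**(F1)** Distinct terminals u, v are at distance 2. So stretch at most α forces τ(u,v) ≤ k.

**(F2)** The least duration of the path u c v is 1+r, where r ∈ {1,…,Δ} is congruent to λ(cv) − λ(cu). In particular, it is at most Δ if and only if λ(cu) ≠ λ(cv).

**Lemma 4.** *Let u, v be distinct terminals of G_k.*

1. *If uv ∈ E(H), then u c v is the only u–v path of length at most k.*
2. *If uv ∉ E(H), then τ(u,v) ≤ k in every good labelling.*

*Proof.* (1) Cut a u–v path at the terminals it visits. At most one piece passes through c. Every other piece crosses a cable and has length at least k. No cable joins u and v. So a path other than u c v has at least two pieces, one of which crosses a cable, and its length exceeds k.

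(2) Number the sets of the cable starting from u. Any x ∈ B_i and y ∈ B_{i+2} form a rich pair, through B_{i+1}. If k is odd, first take an edge from u into B₁ at a time when it is active. Then cross the rest of the cable by hops, two sets at a time, without waiting. The duration is k. ∎

Part 2 remains true if we add vertices and edges to G_k, since rich pairs stay rich.

## 4. Proof of Theorem 1(a)

**Lemma 5.** *Let k ≥ 4, and let c be a vertex of a connected labelled graph. Suppose that*

- *(i) τ(u,v) ≤ k for all distinct neighbours u, v of c, and*
- *(ii) the ends of every edge not containing c are joined by hops in both directions, starting at every time.*

*Then the stretch is at most k/2.*

*Proof.* Let P be a shortest x–y path, of length d. If P avoids c, then d consecutive hops give τ(x,y) ≤ 2d ≤ dk/2.

Otherwise, the edges of P at c form a subpath with q ∈ {1,2} edges. Some journey of duration at most qk/2 leads from its first vertex to its last: use the edge itself if q = 1, and use (i) if q = 2. Replace each other edge of P by a hop. By (ii), these hops can be scheduled back to back, immediately before and after that journey. Hence

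$$\tau(x,y)\le qk/2+2(d-q)\le dk/2. \qquad ∎$$

Now let k = Δ ≥ 4. We show that G_Δ has a labelling of stretch at most α if and only if H is Δ-colourable.

Suppose that λ has stretch at most α, and let uv ∈ E(H). By (F1) and Lemma 4(1), the path u c v has duration at most Δ. By (F2), λ(cu) ≠ λ(cv). So v ↦ λ(cv) is a proper Δ-colouring of H.

Conversely, let χ: V(H) → ℤ_Δ be a proper colouring. Set λ(cv) = χ(v) and take a good extension. Condition (i) holds by (F2) for the edges of H, and by Lemma 4(2) for its non-edges. Every edge other than a spoke lies in a spoke-free clique with at least n+2 vertices, so its ends form a rich pair. This gives (ii). By Lemma 5, the stretch is at most Δ/2 ≤ α.

Finally, every vertex is within distance Δ/2+1 of c, so the diameter is at most Δ+2. ∎

## 5. Period three

For k ≤ 3 we cannot afford two steps per edge. Instead we enlarge G_k so that a colouring gives τ(x,y) ≤ k for *all* pairs. Adjacent pairs have τ = 1, so the stretch is then at most k/2 ≤ α.

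Since H has isolated vertices, every terminal is an end of some cable. It is therefore adjacent to all vertices of some bag.

### Proof of Theorem 1(b)

Here k = Δ = 3. Add to G₃ a clique W of n+2 new vertices, each joined to c and to all bag vertices.

No terminal has a neighbour in W. A path between terminals through W thus has length at least 4, and Lemma 4(1) still holds. Exactly as in Section 4, a labelling of stretch at most α yields a proper 3-colouring of H.

Conversely, label the spokes by a proper 3-colouring and take a good extension.

- Two terminals have τ ≤ 3, by (F2) or Lemma 4(2).
- Two non-terminals form a rich pair through W, so they have τ ≤ 2.
- For a terminal u and a non-terminal y, choose a bag vertex x ≠ y adjacent to u. The edge ux and a suitably timed hop between x and y give a journey of duration 3, in either direction.

So the stretch is at most 3/2.

The underlying walks exist for every H, so the diameter is at most 3. A terminal is at distance 3 from the bags of any cable that does not end at it, and c has eccentricity 2. Thus the diameter is 3 and the radius is 2. ∎

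*Remark.* In [1], statement (b) comes with the addition that the "radius algorithm" attains stretch 2 on the hard instances. This holds here too. The algorithm picks a root r of eccentricity 2. It gives label 2 to the edges at r, label 3 to the edges between distances 1 and 2 from r, and arbitrary labels elsewhere.

Pairs at distance 2 always have τ ≤ 4. A pair at distance 3 consists of a terminal u and a bag vertex y. Every terminal and every bag vertex belongs to such a pair, so r ∈ {c} ∪ W. Take a path u c w y with w ∈ W that contains r. Read from one of its ends, its labels are 2, 2, 3, so its two directions have durations 5 and 6. The stretch is therefore at most 2. It equals 2 if H has an edge, because all spokes get the same label.

### Proof of Theorem 1(c)

Here k = 2 and Δ = 3. Add to G₂ a second hub c′, with spokes to all terminals. Then make the set of all non-terminals a clique.

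Consider a nonadjacent pair. It contains a terminal u. If its other vertex is a non-terminal, the pair is rich through any bag adjacent to u. If the pair is a non-edge of H, it is rich through its own bag. Otherwise it is an edge of H, and its common neighbours are exactly c and c′. In particular, the diameter is 2.

Suppose that λ has stretch at most α, and let uv ∈ E(H). By (F1), there are hops from u to v and from v to u. They cannot both pass through c′, since λ(c′v) − λ(c′u) cannot be both 1 and −1 modulo 3. So one passes through c, and λ(cu) ≠ λ(cv). Hence H is 3-colourable.

Conversely, let χ: V(H) → ℤ₃ be a proper colouring. Set λ(cv) = χ(v) and λ(c′v) = −χ(v), and take a good extension. If uv ∈ E(H), then χ(v) − χ(u) is 1 or −1. Accordingly there is a hop from u to v through c or through c′. Every other nonadjacent pair is rich, so the stretch is 1. ∎

This completes the proof of Theorem 1.

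## 6. Extension: proof of Theorem 2

We use the theorem of Hell and Nešetřil [6]: *for every fixed finite loopless non-bipartite graph T, it is NP-hard to decide whether a given graph H has a homomorphism to T.* Adding isolated vertices to H is again harmless.

Let I = {1,…,k−1} ⊂ ℤ_Δ, so that 1 ∈ I and 0 ∉ I. By (F2), the path u c v has duration at most k exactly when λ(cv) − λ(cu) ∈ I.

**Case k ∈ {2,3}.** Use the graph of Section 5 for this value of k, but with three hubs. For k = 3, the hubs are pairwise nonadjacent and each is joined to W.

Let T have vertex set ℤ_Δ³. Join a and b if some coordinate of b−a lies in I and some coordinate of a−b lies in I. Then T is loopless, and the three unit vectors form a triangle.

The spoke labels assign a vertex of T to each terminal. For uv ∈ E(H), the only u–v paths of length at most k are the three two-edge paths through the hubs. So τ(u,v) and τ(v,u) are both at most k exactly when u and v are assigned adjacent vertices of T. In a good extension, all other pairs have τ ≤ k by the routes of Section 5, which do not depend on Δ. Thus stretch at most α is attainable exactly when H has a homomorphism to T.

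**Case k ≥ 4.** Start from G_k. For each uv ∈ E(H), add a u–v path R_uv of length k with new inner vertices. Extend each edge of R_uv to a clique, using n+2 new vertices for each edge.

Let T have vertex set ℤ_Δ, and join a and b if b−a ∈ I or a−b ∈ I. Then T is loopless and contains the triangle {0,1,2}.

Suppose that λ has stretch at most α, and let uv ∈ E(H). Cutting at terminals as in Lemma 4 shows that the only u–v paths of length at most k are u c v and R_uv. Traversing R_uv with duration k requires its labels to increase by 1 at every step. Since Δ ≥ 4, this cannot hold in both directions. By (F1), the path through c has duration at most k in at least one direction. So v ↦ λ(cv) is a homomorphism to T.

Conversely, let χ be a homomorphism from H to T, and set λ(cv) = χ(v). For each edge of H, name its ends u, v so that χ(v) − χ(u) ∈ I. Prelabel R_uv with 1,…,k from v to u, and take a good extension. The hub gives τ(u,v) ≤ k, and R_uv gives τ(v,u) ≤ k. Lemma 4(2) covers the non-edges of H.

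Every edge other than a spoke lies in a clique with at least n+3 vertices and at most one prelabelled edge. Its ends therefore form a rich pair. By Lemma 5, the stretch is at most k/2 ≤ α. ∎
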